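\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Evasiveness and Large Prime Factors of Shifted Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A property of $n$-vertex graphs is \emph{evasive} if every deterministic algorithm deciding it must, on some input, query all $\binom n2$ pairs of vertices.

We prove that for all sufficiently large $n$, (a) the property of containing no subgraph from a fixed family $\cH$ is evasive, for every nonempty family $\cH$, finite or infinite, of graphs that have edges, and (b) every nontrivial monotone property of graphs with at most $n^{2-\epsilon}$ edges is evasive. Babai, Banerjee, Kulkarni, and Naik obtained (a) for a single graph, and (b) with exponent $3/2-\epsilon$, assuming Chowla's conjecture. The best unconditional exponent in (b) was $5/4-\epsilon$, due to Shparlinski.

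Both results use the Poisson--Dirichlet law for the prime factors of shifted primes, from a 2026 preprint of OpenAI. Using the theorem of Baker and Harman in its place, we obtain (b) with exponent $1.677-\epsilon$.

Our contribution is a pair of additive decompositions, valid for every large $n$, which turn information about the residue class $1$ alone into permutation groups suitable for the topological method of Kahn, Saks, and Sturtevant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The framework}
We identify a graph on $[n]=\{1,\dots,n\}$ with its set of edges. A \emph{graph property} $P_n$ is a set of such graphs that is closed under isomorphism. It is \emph{monotone} if deleting edges never leads out of $P_n$, and \emph{nontrivial} if it contains some graphs but not all. It is \emph{evasive} if deciding membership in $P_n$ by adjacency queries requires $\binom n2$ queries in the worst case. A sequence of properties is \emph{eventually evasive} if all but finitely many of its terms are evasive.

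According to the Aanderaa--Rosenberg--Karp (ARK) conjecture, all nontrivial monotone properties are evasive. We study two cases. The first is the property $Q_n^{\cH}$ of being \emph{$\cH$-free}, that is, of having no subgraph (induced or not) isomorphic to a member of the family $\cH$. The second consists of the monotone properties \emph{of graphs with at most $f(n)$ edges}, meaning those that have no member with more than $f(n)$ edges.

\subsection{History}
Rivest and Vuillemin \cite{RV} proved that nontrivial monotone properties require $\Omega(n^2)$ queries. Kahn, Saks, and Sturtevant \cite{KSS} introduced the topological method and settled the conjecture for prime powers $n$. For general $n$ the best lower bound is $n^2/3-o(n^2)$, by Scheidweiler and Triesch \cite{ST}. The conjecture is still open; see \cite{SW} for a recent account.

Chakrabarti, Khot, and Shi \cite{CKS} showed that the property of excluding one graph $H$ is evasive for a set of $n$ of positive density. They also showed that nontrivial minor-closed classes are eventually evasive. Babai, Banerjee, Kulkarni, and Naik \cite{BBKN} proved that excluding $H$ requires $\binom n2-O(1)$ queries, and they announced evasiveness for almost all $n$. They deduced eventual evasiveness from a weak form of Chowla's conjecture on the least prime in an arithmetic progression.

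For sparse graphs, \cite{BBKN} gives eventual evasiveness with $f(n)=cn\log n$ unconditionally, with $n^{5/4-\epsilon}$ under the Extended Riemann Hypothesis, and with $n^{3/2-\epsilon}$ under Chowla's conjecture. Shparlinski \cite{Sh} made the exponent $5/4-\epsilon$ unconditional, and noted that the Elliott--Halberstam conjecture gives $3/2-\epsilon$. He also brought large prime factors of shifted primes into the subject, reaching $cn^{1.677}$ for almost all $n$. We know of no later improvement of these results.

\subsection{Large prime factors of shifted primes}
Let $P^+(m)$ be the largest prime factor of $m$. Call $\theta\in[1/2,1)$ \emph{admissible} if there is $c_0>0$ such that, for all large $x$, at least $c_0x/\log x$ primes $r\le x$ satisfy $P^+(r-1)>x^\theta$.

\begin{theorem}[Baker--Harman \cite{BH}, in the form used in \cite{Sh}]\label{thm:BH}
For large $x$, a positive proportion of the primes $r\le x$ satisfy $P^+(r-1)>r^{0.677}$. Hence every $\theta\in[1/2,0.677)$ is admissible.
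\end{theorem}

The next statement is the one-dimensional case of a law conjectured by Ford, Konyagin, and Luca \cite{FKL}.

\begin{theorem}[OpenAI {\cite[Theorem 1.1]{OAI}}]\label{thm:PD}
Let $r$ be a uniformly random odd prime up to $x$. As $x\to\infty$, the ratio $\log P^+(r-1)/\log(r-1)$ converges in distribution to the largest part of the Poisson--Dirichlet partition with parameter one.
\end{theorem}

The limit exceeds $\theta\in[1/2,1)$ with probability $\log(1/\theta)>0$. So \emph{every $\theta\in[1/2,1)$ is admissible}, and this is all we take from \cite{OAI}.

\subsection{Main results}

\begin{theorem}[Forbidden subgraphs]\label{thm:forb}
Let $\cH$ be a nonempty family of graphs, finite or infinite, each of which has an edge. Then $Q_n^{\cH}$ is eventually evasive.
\end{theorem}

Equivalently, every subgraph-closed class that contains the edgeless graphs and omits some graph is eventually evasive. This gives the conclusion of \cite{BBKN} for a single $H$ without Chowla's conjecture. It also covers the minor-closed classes of \cite{CKS} and the classes closed under topological subgraphs of \cite{BBKN}.

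\begin{theorem}[Sparse graphs]\label{thm:sparse}
Fix $\epsilon>0$. For all sufficiently large $n$, every nontrivial monotone property of graphs with at most $f(n)$ edges is evasive, where
\begin{enumerate}
\item[(a)] $f(n)=n^{1+\theta-\epsilon}$, for any fixed admissible $\theta$;
\item[(b)] $f(n)=n^{1.677-\epsilon}$;
\item[(c)] $f(n)=n^{2-\epsilon}$.
\end{enumerate}
The threshold for $n$ does not depend on the property.
\end{theorem}

Parts (b) and (c) follow from (a) by Theorems \ref{thm:BH} and \ref{thm:PD}, respectively. Part (c) and the K\H{o}v\'ari--S\'os--Tur\'an bound $O(n^{2-1/t})$ \cite{KST} give the following.

\begin{corollary}\label{cor:Ktt}
For $n\ge n_0(t)$, every nontrivial monotone property $P_n$ whose members are all $K_{t,t}$-free is evasive.
\end{corollary}

Theorem \ref{thm:forb}, Theorem \ref{thm:sparse}(c), and Corollary \ref{cor:Ktt} depend on \cite{OAI}. That work is a preprint, and we use its result without rechecking the proof. Parts (a) and (b) of Theorem \ref{thm:sparse} rest on the refereed literature alone. Part (b) already exceeds the exponent previously obtained from Chowla's conjecture.

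Section \ref{sec:sums} contains the additive lemmas common to both proofs. We prove Theorem \ref{thm:forb} in Section \ref{sec:forb} and Theorem \ref{thm:sparse}(a) in Section \ref{sec:sparse}.

\section{Preliminaries}

\subsection{Group action and Oliver's theorem}
Let $\Gamma$ act on $[n]$. Following \cite{BBKN}, we call its orbits on unordered pairs \emph{u-orbitals}. The $\Gamma$-invariant graphs are the unions of u-orbitals. We write $o(G)$ for the number of u-orbitals in an invariant graph $G$.

We say that $\Gamma$ satisfies \emph{Oliver's condition} for the primes $p,q$ if there is a chain $\Gamma_2\lhd\Gamma_1\lhd\Gamma$ with $\Gamma_2$ a $p$-group, $\Gamma_1/\Gamma_2$ cyclic, and $\Gamma/\Gamma_1$ a $q$-group.

A monotone property is a simplicial complex. If it is nonempty and not evasive, it is contractible \cite{KSS}. When a group satisfying Oliver's condition acts on a finite contractible complex, the fixed set has Euler characteristic $1$ modulo $q$ \cite{Ol}. We use these two theorems in the following combined form.

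\begin{theorem}[\cite{KSS,Ol}]\label{thm:KSSO}
Let $P_n$ be nonempty, monotone, and not evasive. Let $\Gamma$ act on $[n]$ and satisfy Oliver's condition for $p,q$. Then
\[
\sum_{G\in P_n,\ G\ \Gamma\text{-invariant}}(-1)^{o(G)}\equiv0\pmod q .
\]
In particular, $P_n$ contains a u-orbital of $\Gamma$.
\end{theorem}

\subsection{The basic group construction}\label{sec:group}
Let $p$ be a prime and $q$ an odd prime. A \emph{$(p,q)$-partition} of $n$ is a representation
\begin{equation}\label{eq:partition}
n=kp+R_1+\dots+R_s\qquad(k\ge1,\ R_i>1)
\end{equation}
in which $R=R_1\cdots R_s$ is squarefree and every prime $r\mid R$ satisfies $r\equiv1\pmod q$ and $r\nmid p-1$.

Given \eqref{eq:partition}, split $[n]$ into $k+s$ \emph{clusters}: $k$ copies of $\F_p$, and the rings $\prod_{r\mid R_i}\F_r$ for $1\le i\le s$. Let $\mu_r\le\F_r^\times$ be the subgroup of order $q$, and put
\[
\Gamma=\bigl((\F_p^+)^k\rtimes\F_p^\times\bigr)\times\prod_{r\mid R}\bigl(\F_r^+\rtimes\mu_r\bigr).
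\]
The first factor translates the copies of $\F_p$ independently and multiplies them all by a common scalar. The factor indexed by $r$ acts by affine maps on the coordinate $\F_r$ of the one cluster in which that coordinate occurs. This is a variant of the group in \cite[Section 5.1]{BBKN}, where there is a single cluster of the second kind, of prime size.

\begin{lemma}\label{lem:group}
The group $\Gamma$ satisfies Oliver's condition for $p,q$. Its u-orbitals are:
\begin{enumerate}
\item[(i)] the complete bipartite graph between any two clusters;
\item[(ii)] the complete graph on each copy of $\F_p$;
\item[(iii)] in the cluster $\prod_{r\mid R_i}\F_r$, the Cayley graphs with connection set $\pm\xi\prod_{r\mid R_i}\mu_r$, where $\xi\ne0$.
\end{enumerate}
If $R_i=r$ is prime, the graphs in \textup{(iii)} have $qr$ edges.
\end{lemma}

\begin{proof}
Take $\Gamma_2=(\F_p^+)^k$, and obtain $\Gamma_1$ from $\Gamma$ by dropping the factors $\mu_r$. Then $\Gamma/\Gamma_1$ is a $q$-group. The quotient $\Gamma_1/\Gamma_2\cong\Z_{p-1}\times\Z_R$ is cyclic because $\gcd(R,p-1)=1$. Translations act transitively on each cluster and independently on different clusters, so an orbital within a cluster is determined by the orbit of a difference. This gives (i)--(iii). Finally $-1\notin\mu_r$, so for prime $R_i$ the connection set has $2q$ elements.
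\end{proof}

\subsection{The general strategy}
The sparse-graph arguments of \cite{BBKN,Sh} look for one prime $r$ with $r\equiv1\pmod q$ and $r\equiv n\pmod p$. This limits the size of $pq$. We use many primes $r\equiv1\pmod q$ and impose no congruence modulo $p$ on any of them. Their sums fill a long progression. Varying the \emph{number} of summands then moves the remainder through a short interval, where we can find an integer with a large prime factor. This yields Theorem \ref{thm:sparse}.

For an infinite family $\cH$ we need a bounded number of clusters. We achieve this by letting the $R_i$ be products of primes. The possible values of $\sum R_i$ then fill a progression long enough for a theorem of Linnik type to supply $p$.

\section{Sums of primes in one progression}\label{sec:sums}

Fix an admissible $\theta$ and let $x$ be large. Implied constants may depend on $\theta$ and on other parameters declared fixed, but not on $x$, $q$, or $n$.

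\subsection{Rich primes}
We use the classical upper bound sieve \cite[Theorem 2.3]{HR}. If $w=|a_1a_2(a_1b_2-a_2b_1)|\neq0$ and $M\ge2$, then
\begin{equation}\label{eq:sieve}
\#\{1\le m\le M: a_1m+b_1\text{ and }a_2m+b_2\text{ are prime}\}\ll\Bigl(\frac{w}{\varphi(w)}\Bigr)^2\frac{M}{\log^2M},
\end{equation}
with an absolute constant. We also use the standard bound $\sum_{v\le M}(v/\varphi(v))^j\ll_jM$.

\begin{lemma}\label{lem:rich}
There are $\beta,c_1>0$ with the following property. Call a prime $q\in(x^\theta,x^{1-\beta}]$ \emph{rich} if at least $c_1x/(q\log x)$ primes $r\le x$ are $1$ modulo $q$. Then
\[
\sum_{q\text{ rich}}\frac1q\ \ge\ \frac{c_1}{\log x}.
\]
\end{lemma}

\begin{proof}
Put $c_1=c_0/4$. A prime $r\le x$ with $P^+(r-1)>x^{1-\beta}$ has the form $am+1$ with $m$ prime and $a<x^\beta$. By \eqref{eq:sieve}, for $\beta\le1/2$ the number of these is
\[
\ll\sum_{a<x^\beta}\Bigl(\frac a{\varphi(a)}\Bigr)^2\frac{x}{a\log^2x}\ll(1+\beta\log x)\frac{x}{\log^2x},
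\]
with absolute constants. Fix $\beta$ so small that this number is at most $c_1x/\log x$.

Since $\sum_{\sqrt x<q\le x}1/q<1$, at most $c_1x/\log x$ primes $r\le x$ are $1$ modulo some non-rich prime $q\in(x^\theta,x^{1-\beta}]$. By admissibility, at least $2c_1x/\log x$ primes $r\le x$ are therefore $1$ modulo a rich prime. Each $q$ accounts for at most $x/q$ of them.
\end{proof}

Given a rich $q$, set
\[
N=\lfloor(x-1)/q\rfloor,\qquad A=\{a\in[N]:qa+1\text{ is prime}\}.
\]
We call the primes $qa+1$ with $a\in A$ \emph{good}. We have $x^\beta/2\le N\le x$ and $|A|\gg N/\log N$. Also, by \eqref{eq:sieve},
\begin{equation}\label{eq:pairs}
\#\{a\in A:a+v\in A\}\ll\Bigl(\frac v{\varphi(v)}\Bigr)^2\frac N{\log^2N}\qquad(1\le v\le N).
\end{equation}

\subsection{Popular sums}
The next lemma adapts Schnirelmann's proof that sums of two primes have positive density. Random translations allow us to move many primes at once, using no sieve bound beyond \eqref{eq:pairs}.

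\begin{lemma}\label{lem:popular}
For fixed $\kappa\ge1$ there is $\eta\in(0,1]$ such that the following holds. For every rich $q$ and all signs $\sigma_1,\dots,\sigma_\kappa\in\{\pm1\}$, there are integers $y_i,y_i'$ \textup{(}$i\le\kappa$\textup{)} and a set $U\subseteq[2N]$ with $|U|\ge\eta N+1$ having this property. For every $u\in U$ and every set $F$ of at most $N/(\log N)^{2\kappa+1}$ primes, there is an integer $t$ for which the $2\kappa$ numbers
\[
q(y_i+\sigma_it)+1,\qquad q\bigl(y_i'+\sigma_i(u-t)\bigr)+1\qquad(1\le i\le\kappa)
\]
are distinct good primes outside $F$.
\end{lemma}

\begin{proof}
Choose $2\kappa$ disjoint subsets $A_i,A_i'$ of $A$, each of size $\lfloor|A|/2\kappa\rfloor$. Write this size as $3\lambda N$, so that $\lambda\gg1/\log N$. Pick all $y_i,y_i'$ independently and uniformly from the $3N$ integers in $(-N,2N]$. Let $\rho(u)$ count the pairs $(t,t')\in[N]^2$ such that
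\[
t+t'=u,\qquad y_i+\sigma_it\in A_i\ \text{ and }\ y_i'+\sigma_it'\in A_i'\ \text{ for all }i.
\]
Each membership condition has probability $\lambda$, so $\EE\sum_u\rho(u)=N^2\lambda^{2\kappa}$.

For each $v$ there are at most $N^2$ quadruples in $[N]^4$ with $t_1-t_2=t_2'-t_1'=v$. Consider the probability that $(t_1,t_1')$ and $(t_2,t_2')$ both satisfy the membership conditions. It is $\lambda^{2\kappa}$ if $v=0$. Otherwise it is $\ll(\lambda|v|/\varphi(|v|))^{4\kappa}$, by \eqref{eq:pairs}. Hence
\[
\EE\sum_u\rho(u)^2\ll N^2\lambda^{2\kappa}+N^3\lambda^{4\kappa}\ll N^3\lambda^{4\kappa}.
\]
Let $U=\{u:\rho(u)\ge N\lambda^{2\kappa}/4\}$. The other values of $u$ contribute at most $N^2\lambda^{2\kappa}/2$ to $\sum\rho(u)$. By Cauchy--Schwarz,
\[
\tfrac12N^2\lambda^{2\kappa}\le\EE\sum_{u\in U}\rho(u)\ll(\EE|U|)^{1/2}(N^3\lambda^{4\kappa})^{1/2}.
\]
So some choice of the $y_i,y_i'$ gives $|U|\gg N$.

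The sets $A_i,A_i'$ are disjoint. Therefore the $2\kappa$ primes belonging to a pair counted by $\rho(u)$ are distinct, and each element of $F$ rules out at most one such pair. For $u\in U$ we have $\rho(u)>|F|$, so a pair survives.
\end{proof}

\subsection{Progressions in sumsets}
Write $sU$ for the set of sums of $s$ elements of $U$, with repetition allowed. Results of the following kind are well known (see \cite{NS}). We prove the form we need.

\begin{lemma}\label{lem:sumset}
For $\eta\in(0,1]$ there are positive integers $j,D$ as follows. Let $U\subseteq[2N]$ have $|U|\ge\eta N+1$, least element $u_-$, and greatest element $u_+$. If $s\ge2j$, then $sU$ contains every integer $z\equiv su_-\pmod D$ with
\[
su_-+j(u_+-u_-)\le z\le su_+-j(u_+-u_-).
\]
\end{lemma}

\begin{proof}
Let $d=\gcd(U-u_-)$, $V=(U-u_-)/d$, and $L=\max V$. Then $L\ge\eta N$ and $dL\le2N$. Thus $d$ divides $D:=\lfloor2/\eta\rfloor!$.

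The image $\bar V$ of $V$ in $\Z_L$ contains $0$, generates $\Z_L$, and has at least $\eta L/2$ elements. Take $j=\lfloor4/\eta\rfloor+1$. Suppose that $j\bar V\ne\Z_L$. Its stabilizer $\Sigma$ is then a proper subgroup, so $\bar V$ meets at least two cosets of $\Sigma$. Kneser's theorem gives
\[
|j\bar V|\ge j|\bar V+\Sigma|-(j-1)|\Sigma|\ge j|\bar V|/2>L,
\]
which is impossible. Hence $j\bar V=\Z_L$.

Now write $z=su_-+dw$, where $jL\le w\le(s-j)L$. Choose $w_0\in jV$ with $w_0\equiv w\pmod L$. Then $w-w_0=aL$ with $0\le a\le s-j$. Since $0,L\in V$, we get $w\in sV$.
\end{proof}

\section{Forbidden subgraphs}\label{sec:forb}

In this section we prove Theorem \ref{thm:forb}. Fix $h=2^I$, where $I$ is a power of $2$, so large that $K_h$ contains a member of $\cH$.

\subsection{The parity condition}
Call a graph $B$ \emph{safe} if no member of $\cH$ has a homomorphism to $B$. The one-vertex graph is safe and $K_h$ is not. If $B$ is safe and $B'$ has a homomorphism to $B$, then $B'$ is safe.

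For a single forbidden graph the next lemma is due to Chakrabarti, Khot, and Shi \cite{CKS}. Their argument extends to families, and we give it in algebraic form.

\begin{lemma}\label{lem:parity}
If $m\ge1$ and $m\equiv1\pmod{h-1}$, then the number of safe graphs on $[m]$ is odd.
\end{lemma}

\begin{proof}
Define a linear functional $\Lambda$ on $\F_2[v_0,v_1,\dots]$ as follows. Its value on $v_{i_1}\cdots v_{i_m}$ is the parity of the number of graphs on $[m]$ that are safe after a clique of order $2^{i_a}$ has been substituted for each vertex $a$. (Substitution joins two cliques completely when the corresponding vertices are adjacent.) Put $\Lambda(1)=1$. Since $K_h$ is not safe, $\Lambda$ vanishes on all multiples of $v_I$.

Suppose $i_1=i_2=i$. The transposition $(1\,2)$ permutes the graphs being counted, so only its fixed points affect the parity. In a fixed graph, vertices $1$ and $2$ have the same neighbors among the other vertices. If they are adjacent, their cliques merge into one of order $2^{i+1}$. If they are not, there is a homomorphism folding one clique onto the other, so deleting one does not affect safety. Therefore $\Lambda$ vanishes on all multiples of $v_i^2+v_i+v_{i+1}$.

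Pass to the quotient by the ideal generated by $v_I$ and these elements. Let $\Phi$ be the squaring map, which is additive. Then $v_{i+1}=(\Phi+1)v_i$. As $I$ is a power of $2$,
\[
0=v_I=(\Phi+1)^Iv_0=(\Phi^I+1)v_0=v_0^h+v_0 .
\]
Hence $v_0^m=v_0$ in the quotient, and $\Lambda(v_0^m)=\Lambda(v_0)=1$.
\end{proof}

\subsection{Cliques in the orbitals}
As in \cite{BBKN}, we find cliques by means of Weil's character sum estimate. It implies the following (see \cite[Section 3.2]{BBKN}). Let $\mu\le\F_r^\times$ have index $\ell$, and let $a_1,\dots,a_t\in\F_r$ be distinct. Then the number of $a\in\F_r$ with $a-a_i\in\mu$ for all $i$ is $r/\ell^t+O_t(\sqrt r)$.

\begin{lemma}\label{lem:clique}
Take a $(p,q)$-partition in which $p\ge h$, the prime $q$ is large enough in terms of $h$, and $(r-1)/q\le r^{1/(4h)}$ for all primes $r\mid R$. Then every u-orbital inside a cluster contains $K_h$.
\end{lemma}

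\begin{proof}
This is clear for the copies of $\F_p$. For each $r\mid R$, the estimate above lets us choose $a_1^{(r)},\dots,a_h^{(r)}\in\F_r$ one at a time, so that $a_j^{(r)}-a_i^{(r)}\in\mu_r$ whenever $i<j$. Indeed, each step has at least $r^{3/4}-O_h(\sqrt r)$ choices. In the Cayley graph of Lemma \ref{lem:group}(iii) belonging to $\xi=(\xi_r)_r$, the $h$ points $(\xi_ra_i^{(r)})_r$ are distinct and pairwise adjacent.
\end{proof}

\subsection{Differences of products of good primes}
In this subsection and the next, $q$ is any rich prime. A \emph{good number} is a product of distinct good primes, possibly empty. Good numbers are $1$ modulo $q$.

Call a positive integer $\delta$ \emph{$J$-representable} if, for every set $F$ of at most $N^{1/2}$ primes, we can write
\[
\delta=\sum_{S\subseteq[J]}(-1)^{J-|S|}W_S,
\]
where the $W_S$ are pairwise coprime good numbers, each with exactly $J$ prime factors, none of them in $F$. The number $1$ is $0$-representable.

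The next proof combines the usual construction of Hilbert cubes in dense sets with the differencing identity familiar from the ``easier'' Waring problem \cite{Wr}.

\begin{lemma}\label{lem:cube}
Fix $J\ge1$. For all positive integers $g_1,\dots,g_J\le N^{1/2}$ there is a positive integer $E\le(\log N)^{O(1)}$ such that $q^Jg_1\cdots g_JE$ is $J$-representable.
\end{lemma}

\begin{proof}
Put $Y_0=A$. We construct $d_j=i_jg_j$ and $Y_j=Y_{j-1}\cap(Y_{j-1}-d_j)$ for $j=1,\dots,J$ so that
\[
1\le i_j\le(\log N)^{O(1)},\qquad |Y_j|\ge N/(\log N)^{O(1)},
\]
and so that the subset sums $d_S=\sum_{j\in S}d_j$ are distinct.

At step $j$, write $Y=Y_{j-1}$ and $L=\lceil4\cdot3^JN/|Y|\rceil$. The translates $Y+ig_j$ with $i\in[L]$ lie in $[2N]$. By Cauchy--Schwarz,
\[
\sum_{i,i'\in[L]}|(Y+ig_j)\cap(Y+i'g_j)|\ge\frac{L^2|Y|^2}{2N}.
\]
For at most $3^JL$ pairs $(i,i')$, the number $(i-i')g_j$ is a difference of two subset sums of $d_1,\dots,d_{j-1}$. These pairs include the diagonal, and they contribute at most $3^JL|Y|\le L^2|Y|^2/(4N)$. So some other pair has an intersection of size at least $|Y|^2/(4N)$. Take $i_j=|i-i'|$ for that pair.

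For $a\in Y_J$ and $S\subseteq[J]$, the number $q(a+d_S)+1$ is a good prime. Given $F$, choose $a_1,\dots,a_J\in Y_J$ one at a time so that the $J2^J$ primes $q(a_l+d_S)+1$ are distinct and outside $F$. Each step excludes only $O(N^{1/2})$ candidates. Put
\[
W_S=\pi(d_S),\qquad\text{where}\quad \pi(y)=\prod_{l=1}^J\bigl(q(a_l+y)+1\bigr).
\]
The polynomial $\pi$ has degree $J$ and leading coefficient $q^J$. Its $J$-fold difference is therefore
\[
\sum_S(-1)^{J-|S|}W_S=J!\,q^Jd_1\cdots d_J .
\]
So $E=J!\,i_1\cdots i_J$ works for every $F$.
\end{proof}

\subsection{From differences to progressions}
Cluster sizes can be added but not subtracted. To make use of a signed representation, we multiply each $W_S$ by one more good prime. These extra primes move up or down together, according to the signs.

\begin{lemma}\label{lem:digit}
Fix $J_1\ge0$. There are positive integer constants $D,s_0,\dots,s_{J_1}$ with the following property. Let $J\le J_1$, let $\delta$ be $J$-representable, and let $F_0$ be a set of at most $N^{1/4}$ primes. Then there are a positive integer $c\le s_Jx^{J+1}$ and a set $F_1$ of $O(1)$ good primes, disjoint from $F_0$, such that the following holds.

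For every integer $t\in[0,N^{1/2}]$ and every set $F$ of at most $N^{1/4}$ primes, $c+qD\delta t$ is a sum of exactly $s_J$ pairwise coprime good numbers greater than $1$, none of which has a prime factor in $F\setminus F_1$.
\end{lemma}

We call the primes in $F_1$ \emph{reserved}.

\begin{proof}
Apply Lemma \ref{lem:popular} with $\kappa=2^J$ and the signs $\sigma_S=(-1)^{J-|S|}$, indexed by $S\subseteq[J]$. Apply Lemma \ref{lem:sumset} to the resulting set $U$, with $s=2j+1$. Let $D$ be a common multiple of the moduli so obtained for all $J\le J_1$. The interval in Lemma \ref{lem:sumset} has length $u_+-u_-\ge\eta N$. So there is $z_0$ such that $z_0+Dt\in sU$ for all integers $t\in[0,N^{1/2}]$.

Choose $2s$ representations, one after another,
\[
\delta=\sum_S\sigma_SW_{S,l}=\sum_S\sigma_SW'_{S,l}\qquad(1\le l\le s),
\]
in which all the good numbers are pairwise coprime and avoid $F_0$. Let $F_1$ be the set of their prime factors.

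Given $t$ and $F$, write $z_0+Dt=u_1+\dots+u_s$ with $u_l\in U$. By Lemma \ref{lem:popular} we can choose $t_1,\dots,t_s$ successively so that all the numbers
\[
r_{S,l}=q(y_S+\sigma_St_l)+1,\qquad r'_{S,l}=q\bigl(y'_S+\sigma_S(u_l-t_l)\bigr)+1
\]
are distinct good primes outside $F\cup F_1$. Then
\[
\sum_{l,S}\bigl(W_{S,l}\,r_{S,l}+W'_{S,l}\,r'_{S,l}\bigr)=c'+q\delta\sum_lu_l=(c'+q\delta z_0)+qD\delta t,
\]
where $c'=\sum_{l,S}\bigl(W_{S,l}(qy_S+1)+W'_{S,l}(qy'_S+1)\bigr)$ depends on neither $t$ nor $F$.

Take $c=c'+q\delta z_0$ and $s_J=2^{J+1}s$. Each summand on the left is at most $x^{J+1}$, so the case $t=0$ gives the bound on $c$.
\end{proof}

\subsection{Partitions with a bounded number of clusters}
We need a short-interval form of Linnik's theorem, of a type going back to Gallagher \cite{Ga}. The statement below follows from \cite[Theorem 1.1]{TZ} with intervals of length $X^{1-\gamma}$. For small $\gamma$ the relative error there is less than $1/2$. The factor due to a possible exceptional zero is at least $X^{-o(1)}$, by Siegel's theorem.

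\begin{theorem}[\cite{TZ}]\label{thm:HL}
There is an absolute constant $\gamma\in(0,1/4)$ with the following property. Let $\nu>0$, $X\ge X_0(\nu)$, $2\le\Delta\le X^\gamma$, and $\gcd(a,\Delta)=1$. Then $(X-X^{1-\gamma},X]$ contains at least $X^{1-\gamma-\nu}/\Delta$ primes congruent to $a$ modulo $\Delta$.
\end{theorem}

\begin{proposition}\label{prop:bounded}
There are $m_0$ and $\epsilon_0>0$, depending only on $h$, such that every sufficiently large $n$ has a $(p,q)$-partition in which
\begin{enumerate}
\item[(i)] the number $m$ of clusters satisfies $m\le m_0$ and $m\equiv1\pmod{h-1}$;
\item[(ii)] $p>q\ge n^{\epsilon_0}$;
\item[(iii)] $(r-1)/q\le r^{1/(4h)}$ for every prime $r\mid R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta=1-\min\{\gamma/2,\,1/(8h)\}$, which is admissible by Theorem \ref{thm:PD}. Take $\beta$ from Lemma \ref{lem:rich} and put $J_0=\lceil8/\beta\rceil$. Fix an integer $J_1$ so large that
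\begin{equation}\label{eq:J1}
J_0+2<\gamma(J_1+2),\qquad \theta J_1>(1-\gamma)(J_1+2).
\end{equation}
Take $D$ from Lemma \ref{lem:digit}, and put $x=n^{1/(J_1+2)}$.

The construction below can be started from any rich $q$. The number of clusters it produces is bounded by a constant $m_0$ that depends only on the parameters just fixed. By Lemma \ref{lem:rich} the number of rich primes tends to infinity, whereas $\prod_{i=1}^{m_0}(n-i)$ has $O(1)$ prime factors above $x^\theta$. So we may choose a rich $q$ with
\begin{equation}\label{eq:qchoice}
q\nmid n-i\qquad(1\le i\le m_0).
\end{equation}
Every good prime $r$ satisfies (iii), because $(r-1)/q\le x^{1/(8h)}$ and $r>x^{1/2}$.

\smallskip
\noindent\emph{Step 1: a mixed radix system.}
Lemma \ref{lem:cube}, with $J=J_0$ and all $g_j=1$, gives a $J_0$-representable number
\[
\delta_0=q^{J_0}E,\qquad E\le(\log N)^{O(1)}.
\]
Let $Z$ be the largest integer with $N^{Z/4}\le q^{J_1-J_0}$. Then $Z=O(1)$.

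For $1\le z\le Z$, write $N^{z/4}=q^{J-J_0}Y$ with $J_0\le J\le J_1$ and $1\le Y<q$. Put $g=\lfloor Y^{1/J}\rfloor$. Then $g\le q^{1/J_0}\le N^{1/4}$ and $g^J\asymp Y$. Lemma \ref{lem:cube}, applied to $(Eg,g,\dots,g)$, gives a $J$-representable number $\delta_z$ with
\[
\delta_0\mid\delta_z,\qquad \delta_z=\delta_0N^{z/4+o(1)}.
\]
Consequently $\delta_z\le N^{1/2}\delta_{z-1}$ for $1\le z\le Z$, and $q^{J_1}\le N^{1/2}\delta_Z$. Dividing with remainder by $\delta_Z,\dots,\delta_0$ in turn, we can write every multiple of $\delta_0$ in $[0,q^{J_1}]$ as $\sum_zt_z\delta_z$ with integers $0\le t_z\le N^{1/2}$.

Apply Lemma \ref{lem:digit} to each of $1,\delta_0,\dots,\delta_Z$, keeping the sets of reserved primes disjoint. Let $F^*$ be their union. Let $c\ll x^{J_1+1}$ be the sum of the offsets, and $s^*=O(1)$ the total number of summands. We use the progressions one after another, each time forbidding $F^*$ and all primes already used. This gives the following.

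\smallskip
\noindent\textbf{Claim.} \emph{Let $t,w$ be integers with $0\le t\le N^{1/2}$, $0\le w\le q^{J_1}$, and $\delta_0\mid w$. Let $F$ be a set of $O(1)$ primes disjoint from $F^*$. Then $c+qD(t+w)$ is a sum of $s^*$ pairwise coprime good numbers greater than $1$ that have no prime factor in $F$.}

\smallskip
\noindent\emph{Step 2: the congruence conditions.}
Some class $b$ modulo $D$ contains at least $|A|/D$ good primes, and necessarily $\gcd(b,D)=1$. Choose $e_0\in[0,D)$ with $e_0b\equiv n-c\pmod D$. Since $h-1$ is odd, there is $k\in[h-1]$ with
\[
m:=s^*+e_0+2k\equiv1\pmod{h-1}.
\]
The number $m$ is bounded independently of $q$ and $n$, and this bound is our $m_0$.

Put $e=e_0+k$, and pick distinct good primes $r_1,\dots,r_e\equiv b\pmod D$ outside $F^*$. Then $D$ divides $n-c-\sum r_i+kr_1$. As $E<q$, we have $\gcd(q,E)=1$. So there is an integer $t\in[0,E)$ for which
\[
n':=n-c-\sum_{i=1}^er_i-qDt\equiv-kr_1\pmod{DE}.
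\]
Note that $n'\sim n$. Good numbers are $1$ modulo $q$, so $n'\equiv n-s^*-e\pmod q$. By \eqref{eq:qchoice}, $q\nmid n'$.

Put $\Delta=qD\delta_0=q^{J_0+1}DE$. Since $k$ and $DE$ are smaller than $q$, and $r_1>q$, the conditions
\[
p\equiv-r_1\pmod{DE},\qquad kp\equiv n'\pmod{q^{J_0+1}}
\]
define a reduced class modulo $\Delta$. Every $p$ in this class satisfies $kp\equiv n'\pmod\Delta$.

\smallskip
\noindent\emph{Step 3: the prime $p$.}
Put $X=n'/k$, so that $X\asymp n$. By \eqref{eq:J1},
\[
\Delta\le x^{J_0+2}\le X^\gamma,\qquad kX^{1-\gamma}\le x^{\theta J_1}\le q^{J_1}.
\]
Let $M=X^{1-\gamma}/\Delta$. Then $M\ge X^{1/2}\ge q$. Apply Theorem \ref{thm:HL} with $\nu=1/(5(J_1+2))$, so that $X^\nu\le q^{1/2}$. It gives at least $M/q^{1/2}$ primes of our class in $(X-X^{1-\gamma},X]$.

A good prime $r$ is coprime to $\Delta$, so at most $M/r+1\le2M/q$ of these primes are $1$ modulo $r$. We can therefore choose $p$ among them so that none of the $O(1)$ primes in $F^*\cup\{r_1,\dots,r_e\}$ divides $p-1$.

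Now $n'-kp=qDw$, where $\delta_0\mid w$ and $0\le w\le q^{J_1}$. Thus
\[
n=kp+r_1+\dots+r_e+\bigl(c+qD(t+w)\bigr).
\]
Apply the Claim, with $F$ consisting of $r_1,\dots,r_e$ and the $O(1)$ good primes that divide $p-1$. The result is a $(p,q)$-partition with $k+e+s^*=m$ clusters. Finally, (ii) holds with $\epsilon_0=\theta/(J_1+2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forb}}
Take $m_0$ from Proposition \ref{prop:bounded}. For each of the finitely many unsafe graphs $B$ with at most $m_0$ vertices, fix a member $H_B\in\cH$ that has a homomorphism to $B$.

For large $n$, take the partition given by the proposition, and let $\Gamma$ be its group. Every cluster has more than $q\ge n^{\epsilon_0}$ vertices. So we may assume that every cluster is larger than every $H_B$, and that $q>2^{\binom{m_0}2}$.

By Lemma \ref{lem:clique}, a $\Gamma$-invariant $\cH$-free graph has no edge inside a cluster. By Lemma \ref{lem:group}, each invariant graph $G$ without such edges arises from a unique graph $B$ on $[m]$, by replacing vertices with clusters and edges with complete bipartite graphs. Moreover $o(G)=|B|$.

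If $B$ is safe, then $G$ is $\cH$-free, since $G$ has a homomorphism to $B$. If $B$ is not safe, then $G$ contains $H_B$. Were $Q_n^{\cH}$ not evasive, Theorem \ref{thm:KSSO} would therefore give
\[
\sum_{B\text{ safe on }[m]}(-1)^{|B|}\equiv0\pmod q .
\]
This sum is odd by Lemma \ref{lem:parity}, so it is nonzero. Its absolute value is at most $2^{\binom m2}<q$. This is a contradiction. \qed

\section{Sparse graphs}\label{sec:sparse}

In this section we prove part (a) of Theorem \ref{thm:sparse}. The number of clusters may now grow with $n$, but all the $R_i$ will be prime.

\subsection{Large prime factors in almost all short intervals}
The next lemma is a standard application of Dirichlet polynomials (compare \cite{Ha}). We include a proof because we need a congruence condition and a good bound on the exceptional set.

\begin{lemma}\label{lem:short}
Fix $\alpha\in(0,1/2)$ and a positive integer $D$. There is $\nu>0$ such that the following holds for every class $a$ modulo $D$. For all but $O(n^{1-\nu})$ integers $w\in[n/2,n]$, there are a prime $p\ge n^{1-\alpha}$ and an integer $k\ge1$ with
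\[
kp\equiv a\pmod D,\qquad |kp-w|\le n^\alpha .
\]
\end{lemma}

\begin{proof}
Put $K=n^\alpha$ and $M=n/K$. Let $\cE$ be the set of exceptional $w$. Let $\cP$ be the set of primes in $[M,2M]$ that are $1$ modulo $D$, so that $|\cP|\gg M/\log n$. Let $\cK$ be the set of integers in $(K/8,2K]$ that are $a$ modulo $D$. Write $\cE(\tau)=\sum_{w\in\cE}w^{i\tau}$, and define $\cP(\tau)$ and $\cK(\tau)$ in the same way.

We first show that, for some $\nu_1>0$,
\begin{equation}\label{eq:vdc}
\cK(\tau)\ll K^{1-\nu_1}\qquad(K^{1/4}\le|\tau|\le n^3).
\end{equation}
As a function of $l$, the phase $\tau\log(Dl+a)$ has $j$th derivative of order $\lambda_j=|\tau|K^{-j}$. If $|\tau|\le K^{1/2}$, the Kusmin--Landau inequality gives $\cK(\tau)\ll K/|\tau|$. Otherwise there is a bounded $j\ge2$ with $K^{-3/2}\le\lambda_j\le K^{-1/2}$. Van der Corput's estimate \cite[Theorem 5.13]{Ti} then gives
\[
\cK(\tau)\ll K\lambda_j^{1/(2^j-2)}+K^{1-4/2^j}\lambda_j^{-1/(2^j-2)}.
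\]
Both terms save a power of $K$, which proves \eqref{eq:vdc}.

Let $\psi(\tau)=\bigl(\sin(\tau/2)/(\tau/2)\bigr)^2$. For $V\ge1$, Fourier inversion gives
\begin{align*}
\mathcal I(V)&:=\sum_{w\in\cE}\sum_{p\in\cP}\sum_{k\in\cK}V\max\{0,\,1-V|\log(kp/w)|\}\\
&\phantom{:}=\frac1{2\pi}\int_{-\infty}^\infty\psi(\tau/V)\,\overline{\cE(\tau)}\,\cP(\tau)\,\cK(\tau)\,d\tau .
\end{align*}
If $|\log(kp/w)|<1/(2M)$, then $|kp-w|\le K$. Hence $\mathcal I(2M)=0$, by the definition of $\cE$. On the other hand, $w/p\in[K/4,K]$ for all $w\in\cE$ and $p\in\cP$. So each such pair admits $\gg K^{1/2}$ values $k\in\cK$ with $|\log(kp/w)|\le K^{-1/2}/2$. Thus
\[
\mathcal I(K^{1/2})-\mathcal I(2M)\gg\Pi:=K|\cE||\cP| .
\]

We now bound this difference from above by means of the integrals. Since $\psi(\tau)=1+O(\tau^2)$, the range $|\tau|\le K^{1/4}$ contributes $O(K^{-1/4}\Pi)$. Elsewhere both kernels are $\ll\omega(\tau):=\min\{1,M^2/\tau^2\}$. In particular, the range $|\tau|>n^3$ contributes $O(\Pi/n)$.

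The mean value theorem \cite[Theorem 9.1]{IK} states that
\[
\int_{-V}^V\Bigl|\sum_{l\le L}b_ll^{i\tau}\Bigr|^2d\tau\ll(V+L)\sum_{l\le L}|b_l|^2 .
\]
Applied to dyadic ranges, it gives $\int\omega(\tau)|\cE(\tau)|^2d\tau\ll n|\cE|$ and $\int\omega(\tau)|\cP(\tau)|^2d\tau\ll M|\cP|$. In the remaining range of $\tau$ we use \eqref{eq:vdc} and Cauchy--Schwarz. We obtain
\[
K|\cE||\cP|\ll K^{1-\nu_1}\bigl(n|\cE|\cdot M|\cP|\bigr)^{1/2},
\]
and hence $|\cE|\ll nK^{-2\nu_1}\log n$.
\end{proof}

\subsection{Partitions into large primes}

\begin{proposition}\label{prop:primes}
Let $\theta$ be admissible, and fix a sufficiently small $\alpha>0$. Every sufficiently large $n$ has a $(p,q)$-partition in which all the $R_i$ are prime and
\[
p\ge n^{1-\alpha},\qquad R_i\ge n^{1-2\alpha},\qquad q\ge n^{\theta-2\alpha}.
\]
\end{proposition}

\begin{proof}
Take $\beta$ from Lemma \ref{lem:rich} and assume $\alpha<\beta/8$. Put $S=\lfloor n^\alpha\rfloor$ and $x=n/(8S)$. For every rich $q$ we then have $q\ge n^{\theta-2\alpha}$ and $S\le N^{1/4}$.

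Apply Lemma \ref{lem:popular} with $\kappa=1$ and $\sigma_1=1$, and translate the resulting set by $y_1+y_1'$. We get a set $U$ with $|U|\ge\eta N+1$ and the following property. For each $u\in U$, the number $2+qu$ is a sum of two distinct good primes, which can be chosen outside any given set of at most $N/\log^3N$ primes. In particular $U\subseteq[2N]$.

Take $j,D$ from Lemma \ref{lem:sumset}. Like $\eta$, they do not depend on $q$. Let
\[
I_q=\bigl[Su_-+\tfrac38\eta SN,\ Su_-+\tfrac78\eta SN\bigr].
\]
Recall that $u_-\le2N$ and $\eta N\le u_+-u_-\le2N$. So for large $n$, Lemma \ref{lem:sumset} shows that
\begin{equation}\label{eq:common}
z\in sU\quad\text{whenever}\quad z\in I_q,\quad S\le s\le(1+\eta/8)S,\quad D\mid z,\quad D\mid s.
\end{equation}
The important point is that the same $z$ serves for all these $s$.

Put $\bar s=\lfloor(1+\eta/16)S\rfloor$, and consider the integers
\[
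w=n-2\bar s-qz\qquad(q\text{ rich},\ z\in I_q,\ 2D\mid z).
\]
They lie in $[n/2,n]$, because $0<qz\le2Sx=n/4$. By Lemma \ref{lem:rich}, the number of pairs $(q,z)$ is
\[
\gg Sx\sum_{q\text{ rich}}\frac1q\gg\frac n{\log n}.
\]
Each $w$ comes from at most two pairs, since $n-2\bar s-w$ has at most two prime factors above $x^{1/2}$. So there are $\gg n/\log n$ different values of $w$.

Apply Lemma \ref{lem:short} with exponent $\alpha/2$ and the class of $n$ modulo $2D$. One of our values $w=n-2\bar s-qz$ is not exceptional. For it there are a prime $p\ge n^{1-\alpha/2}$ and an integer $k\ge1$ with $kp\equiv n\pmod{2D}$ and $|kp-w|\le n^{\alpha/2}$. It follows that
\[
n=kp+2s+qz,\qquad\text{where } D\mid s\ \text{ and }\ |s-\bar s|\le n^{\alpha/2}.
\]
By \eqref{eq:common} we can write $z=u_1+\dots+u_s$ with $u_l\in U$.

Split the numbers $2+qu_l$ into pairs of good primes, one after another. At each step forbid the good primes below $x/\log^4x$, the prime divisors of $p-1$, and the primes already used. These number
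\[
O\bigl(N/\log^4N+\log n+S\bigr),
\]
which is less than $N/\log^3N$. We obtain $2s$ distinct good primes with sum $n-kp$. None divides $p-1$, and each is at least $x/\log^4x\ge n^{1-2\alpha}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}(a)}
Choose a sufficiently small $\alpha<\epsilon/5$, and let $\Gamma$ be the group of the partition in Proposition \ref{prop:primes}. By Lemma \ref{lem:group}, for large $n$ its u-orbitals of types (i) and (ii) have at least $n^{2-4\alpha}$ edges. Those of type (iii) have $qR_i\ge n^{1+\theta-4\alpha}$ edges. So every u-orbital has more than $n^{1+\theta-\epsilon}$ edges.

By Theorem \ref{thm:KSSO}, every nonempty monotone property that is not evasive contains one of these u-orbitals. It is therefore not a property of graphs with at most $n^{1+\theta-\epsilon}$ edges. \qed

\begin{remark}
Our arguments do not reach $f(n)=cn^2$. A cluster of prime size $r$ carries u-orbitals with only $qr$ edges, so this construction would need infinitely many primes $r$ with $(r-1)/P^+(r-1)$ bounded. Also, the threshold in Theorem \ref{thm:forb} depends on $\cH$, and the proof does not make it effective.
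\end{remark}

\end{document}
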